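\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\ak}[1]{\mathfrak{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Hitchin fibres and semistable principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group and $X$ a smooth projective curve of genus $g$. We show that in every fibre of the Hitchin morphism, the nilpotent cone included, the Higgs bundles whose underlying $G$-bundle is semistable are dense among the semistable ones, as soon as $g$ exceeds a bound which is logarithmic in $\dim G$. The bound $g\geqslant 9$ suffices for all exceptional groups and for all groups of rank at most $17$. We also show that the complement has codimension at least $g-O(1)$ in every fibre, with a constant depending only on $G$.
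\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth connected projective complex curve of genus $g\geqslant2$, and $G$ a connected semisimple group with Lie algebra $\ak g$. The stack $\Bun_G$ of $G$-bundles on $X$ is smooth of dimension $(g-1)\dim G$. Its cotangent stack parametrises the Higgs bundles $(E,\Phi)$, where $\Phi\in H^0(X,\ak g_E\otimes K_X)$ and $\ak g_E$ is the adjoint bundle. Evaluating on $\Phi$ homogeneous generators of $\bb C[\ak g]^G$, of degrees $d_1,\dots,d_\ell$, gives the integrable system of Hitchin \cite{Hi}
$$h:T^*\Bun_G\lra \al A=\bigoplus_{i=1}^{\ell}H^0(X,K_X^{d_i}).$$
We write $\al F_a=h^{-1}(a)$, and $\al F_a^{s}\subset\al F_a^{ss}\subset \al F_a$ for the open substacks of stable and semistable Higgs bundles.

Since the work of Beauville, Narasimhan and Ramanan \cite{BNR}, the Hitchin fibres have been used to study the moduli space of semistable bundles, through the rational map $(E,\Phi)\mapsto E$. This map is not defined everywhere, because a semistable Higgs bundle may have an unstable underlying bundle. It is defined somewhere on each fibre: by the theorem of Laumon \cite{La} and Faltings \cite{Fa} on the nilpotent cone $\al F_0$, a general stable bundle carries Higgs fields with any prescribed value of $h$. However, the fibres can be reducible, and this argument says nothing about a given component, nor about the size of the locus of indeterminacy. So one is led to the following two questions.
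\begin{itemize}
\item Does every irreducible component of every $\al F_a^{ss}$ contain a Higgs bundle whose underlying bundle is semistable?
\item What is the codimension in $\al F_a^{ss}$ of the locus where the underlying bundle is unstable?
\end{itemize}

We answer the first question for every $G$ and every curve whose genus is outside a short initial range. For a parabolic subgroup $P\subset G$, the nilradical of $\mathrm{Lie}(P)$ is a direct sum of irreducible representations of a Levi subgroup. Let $m(G)$ be the largest dimension of such a summand, over all $P$.

\begin{theo}\label{main1}
Assume that $g\geqslant m(G)$, or that there is an integer $j\geqslant 0$ with
$$g\geqslant 2j+3\quad\text{and}\quad \binom{g+j-1}{j}\geqslant m(G).$$
Then for every $a\in\al A$ we have the following.
\begin{enumerate}
\item At a general point $(E,\Phi)$ of any irreducible component of $\al F_a$, the field $\Phi$ preserves the Harder--Narasimhan reduction of $E$.
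\item The locus where $E$ is semistable is dense in $\al F_a^{ss}$.
\end{enumerate}
\end{theo}

For $g\geqslant 2j+3$ the binomial coefficient is at least $3^j$. So the hypothesis holds whenever
$$g\geqslant 2\lceil\log_3 m(G)\rceil+3.$$
For a classical group of rank $\ell$ one has $m(G)\leqslant \ell(\ell+1)/2$, and for the exceptional groups the values are as follows.
$$\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\ \hline
m(G)&4&14&20&35&64\\
\text{Theorem \ref{main1} applies for }g\geqslant&4&7&7&8&9
\end{array}$$
As $\binom{11}{3}=165$, the condition $g\geqslant 9$ covers every group whose simple factors have rank at most $17$.

The components of the nilpotent cone are closed and invariant under scaling of $\Phi$. Hence we obtain
\begin{coro}
Under the hypothesis of Theorem \ref{main1}, every irreducible component of the semistable nilpotent cone contains a point $(E,0)$ with $E$ semistable.
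\end{coro}

For the second question, let $d(G)$ be the largest value of $\dim G/P$ over the maximal parabolic subgroups $P$.

\begin{theo}\label{main2}
Let $g\geqslant2$ and $a\in\al A$. Put $k=\ell$ if $G$ is simple and the cameral curve of $a$ is integral, and $k=1$ otherwise.
\begin{enumerate}
\item The locus where $E$ is unstable has codimension at least $kg-d(G)+1$ in $\al F_a^{ss}$.
\item The locus where $E$ is not stable has codimension at least $kg-d(G)$ in $\al F_a^{s}$.
\end{enumerate}
In particular, if $g>d(G)$, then on every $\al F_a^{ss}$ the map $(E,\Phi)\mapsto E$ to the moduli space of semistable bundles is defined outside a closed subset of codimension at least two.
\end{theo}

\begin{rema}
\begin{enumerate}
\item The first bound of Theorem \ref{main2} is attained for $\mathrm{PGL}_2$, see Remark \ref{sharp}.
\item Both theorems extend to connected reductive groups by passing to the adjoint group, since $\Bun_G\to\Bun_{G_{\mathrm{ad}}}$ is smooth.
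\item We do not settle the first question in the small genera excluded from Theorem \ref{main1}. Remark \ref{raynaudrem} explains where the method stops.
\end{enumerate}
\end{rema}

The proofs start from the fact that the Hitchin fibres are Lagrangian. A component contradicting Theorem \ref{main1} yields a semistable vector bundle of slope greater than $2g-2$ which is not generically generated by its sections. By itself, this excludes only the ranks up to $g$. We then use the Lagrangian property a second time, to show that the failure of generation persists under all twists by $\Pic^0(X)$. This is possible only if the rank is exponentially large in $g$.

In rank two, the components of the nilpotent cone and their images in the moduli space of bundles were described by Pal and Pauly \cite{PP}. The components have been studied by Bozec \cite{Bo} for $\mathrm{GL}_r$, and recently by Seroux \cite{Se} for reductive groups. We need no description of them. Codimension estimates in the total space of the fibration, and hence in a general fibre, go back to Faltings \cite{Fa}.

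Several ingredients come from other work. The pairing of a second fundamental form with nilpotent Higgs fields appears in the study of isomonodromic deformations by Biswas, Heu and Hurtubise \cite{BHH} and by Landesman and Litt \cite{LL}. Lemma \ref{petri} is a quantitative form of the estimate of \cite{LL} on generic generation. Semistable bundles of small slope having sections in every twist were discovered by Raynaud \cite{Ra}, and the power series expansion that we apply to them is that of Green and Lazarsfeld \cite{GL}.\\

\textbf{Plan of the paper.} Section 2 collects the facts we use on the Hitchin morphism, on parabolic reductions and on isotropic subvarieties. Section 3 contains two estimates for vector bundles. In Section 4 we prove Theorem \ref{main2} and then Theorem \ref{main1}. Two standard lemmas are proved in the appendices.

\section{Preliminaries}
We work over $\bb C$. Cohomology is taken on $X$, and $K=K_X$. We denote by $(\,,\,)$ the Killing form of $\ak g$ and the pairings it induces. By Serre duality, it identifies $H^0(\ak g_E\otimes K)$ with $H^1(\ak g_E)^*$.

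\subsection{The Hitchin morphism in a chart}
We use the following known results (\cite{Hi}, \cite{Fa}, \cite{Gi}). The morphism $h$ is flat, its fibres have pure dimension $\dim\Bun_G$, and its general fibre is Lagrangian.

A \emph{chart} is a smooth morphism $U\to\Bun_G$, $u\mapsto E_u$, with $U$ an irreducible variety. The Kodaira--Spencer map $T_uU\to H^1(\ak g_{E_u})$ is onto, so its transpose gives an inclusion $H^0(\ak g_{E_u}\otimes K)\subset T_u^*U$. In this way the pullback of $T^*\Bun_G$ to $U$ is a closed subscheme of $T^*U$, on which the tautological one-forms agree. The pullback $F_a\subset T^*U$ of $\al F_a$ is closed, of pure dimension $\dim U$. It is enough to prove our theorems in each chart.

A subvariety of $T^*U$ is \emph{isotropic} if the symplectic form vanishes on its smooth locus. The next statement is well known, and a proof is recalled in \ref{appA}.

\begin{lemm}\label{isotropic}
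For every $a\in\al A$, every subvariety of $F_a$ is isotropic.
\end{lemm}

Let $W\subset F_a$ be an irreducible locally closed subvariety, of codimension $c=\dim U-\dim W$, and let $S\subset U$ be the closure of its image. For a general point $w=(u,\Phi)$ of $W$, write $E=E_u$ and let $N_u\subset T_u^*U$ be the conormal space to $S$ at $u$.

For a homogeneous $p\in\bb C[\ak g]^G$, let $\nabla p:\ak g\to\ak g$ be its gradient for the Killing form. Then $\nabla p(\Phi)$ is a section of $\ak g_E\otimes K^{\deg p-1}$.

\begin{lemm}\label{conormal}
Let $w=(u,\Phi)$ be a general point of $W$.
\begin{enumerate}
\item There is a subspace $\Sigma\subset N_u$ of codimension $c$, contained in $H^0(\ak g_E\otimes K)$, such that $(\nabla p(\Phi),\varphi)=0$ for all $\varphi\in\Sigma$ and all homogeneous $p\in\bb C[\ak g]^G$. In particular $(\Phi,\varphi)=0$ in $H^0(K^2)$.
\item If $c=0$, then $N_u=\Sigma$ consists of nilpotent Higgs fields.
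\end{enumerate}
\end{lemm}
\begin{proof}
After shrinking $W$, we may assume that it maps smoothly to the smooth locus of $S$. Let $W_u$ be its fibre over $u$, and put $\Sigma=T_wW_u\subset T^*_uU$. Since $T_wW$ is isotropic and maps onto $T_uS$, we have $\Sigma\subset N_u$. The dimensions of these two spaces are $\dim W-\dim S$ and $\dim U-\dim S$. Finally, $W_u$ lies in $H^0(\ak g_E\otimes K)$ and $h$ is constant on it. Differentiating $p(\Phi)$ along $W_u$ gives (1).

If $c=0$, then $W_u$ has tangent space $N_u$ at each of its points, so it contains a nonempty open subset of the affine space $\Phi+N_u$. Hence $h(\Phi+t\varphi)=a$ for all $\varphi\in N_u$ and $t\in\bb C$. Taking leading coefficients in $t$, we get $h(\varphi)=0$.
\end{proof}

\subsection{Parabolic reductions}\label{reductions}
Let $P\subset G$ be a parabolic subgroup with Levi quotient $L$. Denote by $\ak p$ and $\ak l$ their Lie algebras, and by $\ak n=\ak p^\perp$ the nilradical of $\ak p$. A reduction of $E$ to $P$ gives an $L$-bundle $E_L$ and vector bundles
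$$\ak n_E\subset\ak p_E\subset\ak g_E,\qquad \ak l_E=\ak p_E/\ak n_E,\qquad (\ak g/\ak p)_E\cong\ak n_E^*.$$
We say that $\Phi$ \emph{preserves} the reduction if $\Phi\in H^0(\ak p_E\otimes K)$. The Higgs bundle $(E,\Phi)$ is semistable (resp. stable) if $\deg(\ak g/\ak p)_E\geqslant0$ (resp. $>0$) for every reduction to a maximal parabolic subgroup preserved by $\Phi$. For $\Phi=0$ this is the (semi)stability of $E$.

Every $E$ has a unique \emph{Harder--Narasimhan reduction} \cite{BH}. It is characterised by two properties: $E_L$ is semistable, and each nontrivial character of $P$ which is a nonnegative combination of simple roots gives a line bundle of positive degree. Choose a $P$-invariant filtration of $\ak n$ with irreducible quotients $\ak n_i$. These are representations of $L$, and an irreducible representation takes semistable $L$-bundles to semistable vector bundles \cite{RR}. So for the Harder--Narasimhan reduction,
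\begin{equation}\label{positive}
\text{each $(\ak n_i)_E$ is semistable of positive degree, and } H^1((\ak n_i)_E\otimes K)=0.
\end{equation}

The reductions of the bundles $E_u$, for $(u,\Phi)\in W$, are parametrised by countably many schemes of finite type over $W$. Suppose that each point of $W$ has a reduction satisfying given open conditions, for instance that of being the Harder--Narasimhan reduction. Then such reductions exist in a family over an irreducible variety $W'$ which is \'etale over $W$. We identify the tangent spaces of $W'$ and $W$.

\begin{lemm}\label{nilradical}
Given a family of reductions to $P$ over $W'$, we have $H^0(\ak n_E\otimes K)\subset N_u$ at a general point.
\end{lemm}
\begin{proof}
The Kodaira--Spencer map $T_wW\to H^1(\ak g_E)$ factors through $H^1(\ak p_E)$, which is annihilated by $H^0(\ak n_E\otimes K)$.
\end{proof}

\subsection{Sections of semistable vector bundles}
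Let $B$ be a semistable vector bundle of rank $r$, degree $d$ and slope $\mu$. Clifford's inequality states that $h^0(B)\leqslant r+d/2$ if $0\leqslant\mu\leqslant 2g-2$ (see \cite{BGN}). By Brambila-Paz, Grzegorczyk and Newstead \cite{BGN} and Mercat \cite{Me}, we have $h^0(B)\leqslant r+(d-r)/g$ if $0<\mu<2$. Together with the Riemann--Roch formula for $\mu>2g-2$, these give
\begin{equation}\label{clifford}
h^0(B)\leqslant r+\frac{d}{2g}\quad\text{if }0\leqslant\mu<2,\qquad\quad h^0(B)\leqslant d\quad\text{if }\mu\geqslant2.
\end{equation}
By additivity, each inequality holds for any bundle whose Harder--Narasimhan slopes all lie in the stated range.

\section{Vector bundles of small slope}
We write $\mu_{\max}(M)$ for the largest slope of a nonzero subsheaf of $M$.

\subsection{A linear estimate}
\begin{lemm}\label{petri}
Let $M$ be a vector bundle of rank $m$ with $\mu_{\max}(M)\leqslant0$, and $F\subset M$ a subbundle of rank $k\geqslant1$. Then the map
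$$H^0(M^*\otimes K)\lra H^0(F^*\otimes K)$$
has rank at least $kg-m$, and at least $kg-m+1$ if $\mu_{\max}(M)<0$.
\end{lemm}
\begin{proof}
Its transpose $H^1(F)\to H^1(M)$ has rank at least
$$h^1(F)-h^0(M/F)\geqslant k(g-1)-\deg F-h^0(M/F).$$
Let $F'/F$ be the subsheaf of $M/F$ generated by its global sections, and $q\leqslant m-k$ its rank. It contains $\al O_X^{\oplus q}$ with torsion quotient, so
$$h^0(M/F)\leqslant q+\deg F'-\deg F.$$
The rank of our map is therefore at least $kg-m-\deg F'$. Now $\deg F'\leqslant0$, and $\deg F'\leqslant-1$ if $\mu_{\max}(M)<0$.
\end{proof}

\subsection{Bundles with sections in every twist}
Let $\bb C[t]_k$ be the space of homogeneous polynomials of degree $k$ in $t_1,\dots,t_g$. We need the following consequence of Macaulay's theorem, which is proved in \ref{appB}.

\begin{lemm}\label{macaulay}
If $Y\subset\bb C[t]_k$ is a subspace with $\dim Y\leqslant\binom{g+j-1}{j}$, then
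$$\dim\big(\bb C[t]_1\cdot Y\big)\geqslant\frac{g+j}{j+1}\,\dim Y.$$
\end{lemm}

\begin{prop}\label{twists}
Let $j\geqslant0$ and $g\geqslant 2j+3$. Let $V$ be a vector bundle with $\mu_{\max}(V)<1$ and $\rk V\leqslant\binom{g+j-1}{j}$. Then $H^0(V\otimes\xi)=0$ for general $\xi\in\Pic^0(X)$.
\end{prop}
\begin{proof}
Suppose not. After twisting $V$, we may assume that $h^0(V\otimes\xi)$ is constant and positive for $\xi$ near $\al O_X$.

\emph{Step 1: a filtration.} Choose $(0,1)$-forms $\alpha_1,\dots,\alpha_g$ representing a basis of $H^1(\al O_X)$. The operators $\bar\partial+\sum t_i\alpha_i$ define a holomorphic family of line bundles of degree $0$. By Grauert's theorem there is a family $s(t)$ of smooth sections of $V$, holomorphic in $t$ near $0\in\bb C^g$, with
$$\Big(\bar\partial+\sum_i t_i\alpha_i\Big)s(t)=0,\qquad s(0)\neq0.$$
For a polynomial $f\in\bb C[y_1,\dots,y_g]$, put $s_f=f(\partial/\partial t)\,s|_{t=0}$ and $\partial_if=\partial f/\partial y_i$. Differentiating the equation gives
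\begin{equation}\label{dbar}
\bar\partial s_f=-\sum_i\alpha_i\,s_{\partial_if}.
\end{equation}

We construct subbundles $0=V_{-1}\subset V_0\subset V_1\subset\cdots$ of $V$ such that $s_f$ takes values in $V_k$ whenever $\deg f\leqslant k$. Suppose that $V_{k-1}$ is given. By \eqref{dbar}, for $f\in\bb C[y]_k$ the image $\sigma_k(f)$ of $s_f$ in $V/V_{k-1}$ is holomorphic. Let $B_k\subset V/V_{k-1}$ be the subbundle generically generated by these sections, and $V_k$ its preimage. Only finitely many $B_k$ are nonzero, and $B_0\neq0$. Again by \eqref{dbar}, the coboundary map $\delta:H^0(B_{k+1})\to H^1(B_k)$ of the extension $V_{k+1}/V_{k-1}$ satisfies
\begin{equation}\label{coboundary}
\delta\big(\sigma_{k+1}(f)\big)=-\sum_i[\alpha_i]\cup\sigma_k(\partial_if),\qquad f\in\bb C[y]_{k+1}.
\end{equation}

Let $B_k^+\subset B_k$ be the part of the Harder--Narasimhan filtration with slopes at least $2$, and $e_k$ its degree. Let $C_k=B_k/B_k^+$, of rank $r_k$ and degree $c_k$. As $C_k$ is generically generated by its sections, its slopes lie in $[0,2)$. So \eqref{clifford} gives
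\begin{equation}\label{hzero}
h^0(C_k)\leqslant r_k+\frac{c_k}{2g},\qquad h^0(B_k)\leqslant r_k+\frac{c_k}{2g}+e_k.
\end{equation}

\emph{Step 2: comparison of consecutive quotients.} Let $Q_k\subset H^0(C_k)$ be the image of $\bb C[y]_k$ under the map $\bar\sigma_k$ induced by $\sigma_k$. It generates $C_k$ generically, so $\dim Q_k\geqslant r_k$. Consider
$$D_k:\bb C[y]_{k+1}\lra H^1(\al O_X)\otimes Q_k,\qquad f\longmapsto\sum_i[\alpha_i]\otimes\bar\sigma_k(\partial_if).$$
The dual $Q_k^*$ is a subspace of $\bb C[y]_k^*=\bb C[t]_k$, and the transpose of $D_k$ is the multiplication map $\bb C[t]_1\otimes Q_k^*\to\bb C[t]_{k+1}$. Apply Lemma \ref{macaulay} to a subspace of $Q_k^*$ of dimension $r_k\leqslant\rk V$. Since $g+j\geqslant3(j+1)$, we get
$$\rk D_k\geqslant 3r_k.$$

On the other hand, the cup product $H^1(\al O_X)\otimes Q_k\to H^1(C_k)$ is onto, because $Q_k\otimes\al O_X\to C_k$ has torsion cokernel. By Riemann--Roch and \eqref{hzero}, its kernel has dimension at most
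$$g\,h^0(C_k)-h^1(C_k)=(g-1)\big(h^0(C_k)-r_k\big)+c_k\leqslant\frac{3g-1}{2g}\,c_k.$$
By \eqref{coboundary}, the composition of $D_k$ with this cup product factors through $H^0(B_{k+1})$. Hence
\begin{equation}\label{step}
3r_k\leqslant\rk D_k\leqslant\frac{3g-1}{2g}\,c_k+r_{k+1}+\frac{c_{k+1}}{2g}+e_{k+1}.
\end{equation}

\emph{Step 3: summation.} Put $r=\sum r_k$, $c=\sum c_k$ and $e=\sum e_k$. All the terms are nonnegative, so summing \eqref{step} over $k\geqslant0$ gives
$$2r\leqslant\tfrac32\,c+e.$$
For large $k$, the nonzero subbundle $V_k$ has degree $c+e$ and rank at most $r+e/2$. Since $\mu_{\max}(V)<1$, we have $c+e<r+e/2$, that is $2c+e<2r$. This is a contradiction.
\end{proof}

\begin{rema}\label{raynaudrem}
Some bound on the rank is necessary in Proposition \ref{twists}. For each $n\geqslant2$, Raynaud \cite{Ra} constructed a semistable bundle of rank $n^g$ and slope $g/n$ which has sections in every twist by $\Pic^0(X)$. This is why our method needs the genus to grow with $G$.
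\end{rema}

\section{The underlying bundles in a Hitchin fibre}
We fix a chart $U$ and a point $a\in\al A$, and keep the notation of Section 2.

\subsection{Codimension}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $W\subset F_a$ be an irreducible component of the locus in question, and $c$ its codimension. We claim that at each point $(E,\Phi)$ of $W$ there is a reduction to a maximal parabolic subgroup $P$, not preserved by $\Phi$, such that $M=(\ak g/\ak p)_E$ satisfies $\mu_{\max}(M)<0$ in case (1), and $\mu_{\max}(M)\leqslant0$ in case (2).

In case (1), extend the Harder--Narasimhan reduction of $E$, with structure group $P_0\ne G$, to a maximal parabolic subgroup $P\supset P_0$. The $P_0$-module $\ak g/\ak p$ is a quotient of $\ak g/\ak p_0$. By \eqref{positive}, $M$ is then filtered by semistable bundles of negative degree. As $(E,\Phi)$ is semistable, $\Phi$ does not preserve this reduction.

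In case (2), the same argument applies if $E$ is unstable. Otherwise $E$ is strictly semistable, so it has a reduction to a maximal parabolic subgroup with $\deg M=0$. The bundle $M$ is semistable, being a quotient of degree $0$ of the semistable bundle $\ak g_E$. As $(E,\Phi)$ is stable, $\Phi$ does not preserve the reduction. This proves the claim.

These conditions are open. So by \ref{reductions} we may choose the reductions in a family, and we work at a general point. By Lemmas \ref{conormal} and \ref{nilradical}, the subspace $\Sigma\cap H^0(\ak n_E\otimes K)$ has codimension at most $c$ in
$$H^0(\ak n_E\otimes K)=H^0(M^*\otimes K).$$
Let $F\subset M$ be the subbundle generically spanned by the images of the sections $\nabla p(\Phi)$. By Lemma \ref{conormal}, this subspace lies in the kernel of $H^0(M^*\otimes K)\to H^0(F^*\otimes K)$. So that map has rank at most $c$. Since $\rk M\leqslant d(G)$, the theorem follows from Lemma \ref{petri} once we know that $\rk F\geqslant k$.

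The image of $\Phi$ itself is nonzero, so $\rk F\geqslant1$. Suppose now that $G$ is simple and that the cameral curve is integral. Over the field $\bb C(X)$, the element $\Phi$ is then regular semisimple, and the $\nabla p(\Phi)$ span the Lie algebra of the maximal torus $T$ centralising it. The Galois group acts on $X_*(T)\otimes\bb Q$ through the whole Weyl group, hence irreducibly. So $T$ has no nontrivial proper subtorus defined over $\bb C(X)$. The parabolic subgroup given by the reduction is defined over $\bb C(X)$ and does not contain $T$. It therefore meets $T$ in a finite group, and $\rk F=\ell$.
\end{proof}

\begin{rema}\label{sharp}
For $G=\mathrm{PGL}_2$ we have $d(G)=1$, and the bound in (1) is $g$. Take line bundles with $\deg L_1=\deg L_2+1$ and a nonzero map $L_1\to L_2\otimes K$. They define a stable nilpotent Higgs bundle. Its underlying bundle lies on a smooth Harder--Narasimhan stratum of codimension $h^1(L_1^{-1}\otimes L_2)=g$. The preimage of this stratum in $\al F_0^{ss}$ is nonempty and locally defined by $g$ equations, so the bound is attained.
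\end{rema}

\subsection{Twisting by the centre of the Levi quotient}
Now let $W$ be an irreducible component of $F_a$, so that $c=0$. Choose $W'\to W$ as in \ref{reductions}, carrying the family of Harder--Narasimhan reductions, with structure group $P$. We get a morphism
$$\rho:W'\lra\Bun_L,\qquad w\longmapsto E_L.$$
Let $Z$ be the identity component of the centre of $L$, and $\ak z$ its Lie algebra. The topologically trivial $Z$-bundles form a family over the abelian variety $J=\Pic^0(X)\otimes X_*(Z)$. They act on $L$-bundles by twisting, which we write $E_L\mapsto E_L\otimes\eta$.

\begin{prop}\label{invariance}
For all $w\in W'$ and $\eta\in J$, the bundle $\rho(w)\otimes\eta$ lies in the closure of the image of $\rho$.
\end{prop}
\begin{proof}
We first show that for general $w$, the image of the Kodaira--Spencer map $\kappa_w:T_wW'\to H^1(\ak l_E)$ of $\rho$ contains $H^1(\al O_X)\otimes\ak z$. The Killing form induces a nondegenerate form on $\ak l$, so $H^1(\ak l_E)^*=H^0(\ak l_E\otimes K)$. Let $\psi\in H^0(\ak l_E\otimes K)$ annihilate the image of $\kappa_w$. By \eqref{positive} we have $H^1(\ak n_E\otimes K)=0$, so $\psi$ lifts to some $\tilde\psi\in H^0(\ak p_E\otimes K)$.

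A tangent vector $v\in T_wW'$ has a Kodaira--Spencer class in $H^1(\ak p_E)$. Since $\ak n=\ak p^\perp$, the pairing of this class with $\tilde\psi$ equals that of $\kappa_w(v)$ with $\psi$, which is zero. Thus $\tilde\psi\in N_u$, and $\tilde\psi$ is nilpotent by Lemma \ref{conormal}. It follows that $\psi$ is nilpotent too, so it takes values in $[\ak l,\ak l]_E\otimes K$. In particular it annihilates $H^1(\al O_X)\otimes\ak z$, as required.

Consider now
$$\rho':W'\times J\lra\Bun_L,\qquad (w,\eta)\longmapsto\rho(w)\otimes\eta.$$
Twisting does not change $\ak l_E$. The image of the Kodaira--Spencer map of $\rho'$ at $(w,\eta)$ is $\mathrm{Im}(\kappa_w)+H^1(\al O_X)\otimes\ak z$, which equals $\mathrm{Im}(\kappa_w)$ for general $w$.

For a morphism from a smooth irreducible variety to $\Bun_L$, the codimension of the closure of the image is the generic corank of the Kodaira--Spencer map. This follows from generic smoothness, applied in a chart of $\Bun_L$. So the closures of the images of $\rho$ and $\rho'$ have the same codimension. They are irreducible and the second contains the first, hence they coincide.
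\end{proof}

\subsection{Density}
\begin{proof}[Proof of Theorem \ref{main1}]
Keep the notation of the last subsection. Suppose that $\Phi$ does not preserve the Harder--Narasimhan reduction at a general point of $W$. Since $\ak p=\ak n^\perp$, the homomorphism
$$(\Phi,\cdot):\ak n_E\otimes K\lra K^2$$
is then nonzero. By Lemmas \ref{conormal} and \ref{nilradical}, it vanishes on all global sections. So $\ak n_E\otimes K$ is not generically generated by its sections.

By \eqref{positive}, taking global sections is exact on the filtration of $\ak n_E\otimes K$ with quotients $(\ak n_i)_E\otimes K$. Hence one of these quotients is not generically generated by its sections. As there are finitely many indices, the same index $i$ works on a dense subset of $W'$. For an $L$-bundle $E_L$, let $M(E_L)$ be the vector bundle associated to the representation $\ak n_i^*$. For $w\in W'$, the bundle $M=M(\rho(w))$ is semistable, of negative degree and of rank at most $m(G)$.

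Assume first that $g\geqslant m(G)$. Take $w$ in the dense subset above, and let $F\subset M$ be the annihilator of the global sections of $M^*\otimes K$. It is a nonzero subbundle, and the map $H^0(M^*\otimes K)\to H^0(F^*\otimes K)$ is zero. This contradicts Lemma \ref{petri}.

Assume now that the second hypothesis holds, and fix $x\in X$. For $w$ in the same dense subset, the evaluation map $H^0(M^*\otimes K)\to (M^*\otimes K)_x$ is not onto. Hence $H^1(M^*\otimes K(-x))\neq0$, that is
$$H^0\big(M(E_L)(x)\big)\neq0\quad\text{for }E_L=\rho(w).$$
This is a closed condition on $E_L\in\Bun_L$. By Proposition \ref{invariance}, it also holds for $E_L=\rho(w)\otimes\eta$, for every $\eta\in J$.

The torus $Z$ acts on the irreducible representation $\ak n_i^*$ through a character $\chi$. This character is nontrivial, because the centraliser of $Z$ in $\ak g$ is a Levi subalgebra of $\ak p$. We have $M(E_L\otimes\eta)=M(E_L)\otimes\chi(\eta)$, and $\chi:J\to\Pic^0(X)$ is onto. So the bundle $V=M(x)$ satisfies
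$$H^0(V\otimes\xi)\neq0\quad\text{for all }\xi\in\Pic^0(X).$$
But $V$ is semistable, of slope less than $1$ and of rank at most $m(G)\leqslant\binom{g+j-1}{j}$. This contradicts Proposition \ref{twists}, and proves (1).

If $(E,\Phi)$ is semistable and $\Phi$ preserves the Harder--Narasimhan reduction of $E$, then $E$ is semistable. As $\al F_a^{ss}$ is open in $\al F_a$, (2) follows from (1).
\end{proof}

\section{Appendices}
\subsection{Appendix A}\label{appA}
We deduce Lemma \ref{isotropic} from the flatness of $h$ and the isotropy of its general fibre.

Let $W\subset F_a$ be an irreducible subvariety. Take a general line in $\al A$ through $a$, with a coordinate $t$ vanishing at $a$. Let $Y$ be an irreducible component of its preimage in $T^*U$ such that $W\subset Y$. By flatness, $Y$ dominates the line. Choose a resolution $\tilde Y\to Y$ on which $\{t=0\}$ is supported on a simple normal crossing divisor, and let $\omega$ be the pullback of the symplectic form to $\tilde Y$.

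The form $\omega$ vanishes on the general fibre of $t$, so $dt\wedge\omega=0$ on $\tilde Y$. Near a general point of a component $D$ of $\{t=0\}$, we can write $t=z^n$, where $z$ is a local analytic equation of $D$. Then $dz\wedge\omega=0$, so the restriction of $\omega$ to the smooth divisor $D$ is zero. The variety $W$ is dominated by a subvariety of some such $D$. By generic smoothness, the symplectic form vanishes on a dense open subset of $W$, hence on its smooth locus.\qed

\subsection{Appendix B}\label{appB}
We prove Lemma \ref{macaulay}. Macaulay's theorem (see \cite{BrH}, Section 4.2) states that among the subspaces $Y\subset\bb C[t]_k$ of a given dimension, the minimum of $\dim(\bb C[t]_1\cdot Y)$ is attained by the span of the lexicographically largest monomials. So let $Y$ be this span.

We have $\dim Y\leqslant\dim\bb C[t]_j$. If $k>j$, all the monomials of $Y$ are therefore divisible by $t_1^{k-j}$. Dividing by this factor, we may assume that $k\leqslant j$.

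To a pair $(b,i)$, with $b$ a monomial of $Y$ and $1\leqslant i\leqslant g$, give as weight the exponent of $t_i$ in $bt_i$. The pairs with a given $b$ have total weight $k+g$. The pairs with a given product $bt_i$ have total weight at most $k+1$. Hence
$$\dim(\bb C[t]_1\cdot Y)\geqslant\frac{g+k}{k+1}\dim Y\geqslant\frac{g+j}{j+1}\dim Y.$$
This proves the lemma.\qed

\begin{thebibliography}{BHH}
\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).
\bibitem[BHH]{BHH} I. Biswas, V. Heu and J. Hurtubise, \emph{Isomonodromic deformations of logarithmic connections and stability}, Math. Ann. 366 (2016).
\bibitem[BH]{BH} I. Biswas and Y. I. Holla, \emph{Harder--Narasimhan reduction of a principal bundle}, Nagoya Math. J. 174 (2004).
\bibitem[Bo]{Bo} T. Bozec, \emph{Irreducible components of the global nilpotent cone}, Int. Math. Res. Not. (2022).
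\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).
\bibitem[BrH]{BrH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).
\bibitem[Gi]{Gi} V. Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. 109 (2001).
\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).
\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem[LL]{LL} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024).
\bibitem[La]{La} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
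\bibitem[Me]{Me} V. Mercat, \emph{Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente}, J. Reine Angew. Math. 506 (1999).
\bibitem[PP]{PP} S. Pal and C. Pauly, \emph{The wobbly divisors of the moduli space of rank-2 vector bundles}, Adv. Geom. 21 (2021).
\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).
\bibitem[Se]{Se} N. Seroux, \emph{Counting irreducible components of the semistable global nilpotent cone}, arXiv:2610.26085.
\end{thebibliography}
\end{document}
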